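\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal Stopping with Loss-Averse Agents:\\ A Short Proof of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A person who turns down a good option and later settles for a worse one tends to experience the difference as a loss. Kleinberg, Kleinberg and Oren showed that an agent who anticipates such losses, and gives them weight $\lambda$, still obtains a $1/(\lambda+2)$ fraction of the expected value of the best option in hindsight. We give a simpler proof of this theorem. It checks one inequality at each of the two ways in which a search can end, and then takes expectations. It computes no probabilities and needs no tie-breaking. The same inequality gives their tight factor of $\lambda+1$ against a rational agent, and extends both bounds to nonlinear losses.
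\end{abstract}

\section{Introduction}

How satisfied people are with an outcome depends on what they compare it to. They judge it against a {\em reference point}, and they are {\em loss averse}: a shortfall counts for more than a gain of the same size \cite{kt}. In a sequential search, the search itself can supply the reference point. A tenant who passes up one apartment and ends up in a worse one is likely to feel the difference, and a tenant who foresees this may stop looking early. Schunk and Winter \cite{sw} give experimental evidence linking loss aversion to search behavior.

\xhdr{Prophet inequalities for biased agents}
Suppose that candidates with independent values arrive one at a time, and each must be accepted or rejected on the spot. By the prophet inequality of Krengel and Sucheston \cite{ks}, a rational agent can obtain half of the expected maximum value. Kleinberg, Kleinberg and Oren \cite{kko} introduced an agent who also pays $\lambda$ times the amount by which its choice falls short of the best candidate it rejected. Their main theorem is that this agent comes within a factor of $\lambda+2$ of the prophet. They deduce that it comes within a factor of $\lambda+1$ of a rational agent, and they show that both factors are tight. Cai, Gardner and Weinberg \cite{cgw} later generalized these bounds to candidates with several features.

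The proof in \cite{kko} follows Samuel-Cahn \cite{sc}. It places a threshold at a quantile of the maximum, which calls for randomized tie-breaking when there are point masses. It then estimates the utility of the threshold rule: it splits the selected value at the threshold, expands the upper part as a sum over arrival times, bounds the probability of reaching each time, and applies a union bound. For rational agents it is known that half of the expected maximum is also a good threshold \cite{wittmann,kw}. The analogous choice here removes the tie-breaking and gives the shortest proof that we know how to assemble from earlier work, but it still relies on this estimate. Recent unified treatments of threshold rules for rational agents use the same decomposition \cite{zhang} or a differential equation \cite{correa}.

\xhdr{The present work: Comparing at the moment of stopping}
We avoid the estimate by asking how much the prophet can expect to get above the threshold, given what the agent has seen when it stops. If the agent stops above the threshold, the prophet expects at most the agent's own excess plus what the prophet expected at the outset. If the agent is forced to take a value that does not exceed the threshold, the prophet gets no excess at all. These two observations are the two cases of a single inequality. When we average it, the prophet's terms cancel and the theorem is what remains.

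The proof covers every $\lambda\geq 0$ and arbitrary non-negative distributions. Like the original, it bounds the agent's utility as well as the value it selects. It does not use the classical prophet inequality, which is the case $\lambda=0$. Putting the rational agent in the prophet's place gives the factor $\lambda+1$. Neither argument needs the loss to be linear, so we also obtain tight bounds for other loss functions, a direction proposed in \cite{kko}. We do not revisit that paper's results on monotonicity and ordering.

The model, the two theorems and the example showing tightness are from \cite{kko}. The threshold proportional to the expected maximum is adapted from \cite{wittmann,kw}. Accounting for the expected value that a selection forecloses is also a familiar idea, central to the balanced thresholds of Kleinberg and Weinberg \cite{kw}. Our contribution is the analysis through Inequality~\eqref{eq-key} below. We have not seen it elsewhere, although for $\lambda=0$ an argument this short may be folklore.

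\section{Model and Preliminaries}\label{sec-model}

There are $n$ candidates, whose values $V_1,\ldots,V_n$ are independent non-negative random variables with known distributions. We write $V^*=\max_t V_t$ and $x^+=\max\{x,0\}$, and an empty maximum is $0$. A {\em stopping rule} is a random index $\tau\in\{1,\ldots,n\}$ such that the event $\tau=t$ is determined by $V_1,\ldots,V_t$. In particular, some candidate must be selected. The rule obtains the value $V(\tau)=V_\tau$, and its {\em utility} for a $\lambda$-biased agent, where $\lambda\geq0$, is
\[
W(\tau)=V_\tau-\lambda\Big(\max_{t<\tau}V_t-V_\tau\Big)^+ .
\]
We assume that the values have finite means.\footnote{Otherwise, selecting the first candidate whose mean is infinite gives infinite expected utility, and both theorems hold trivially.}

The biased agent uses a rule $\pi_\lambda$ that maximizes expected utility, and we denote this maximum by $U_\lambda$. Thus $\pi_0$ is the rule of a rational agent. Allowing randomization would not change $U_\lambda$, as a randomized rule is a mixture of deterministic ones. Since utility never exceeds value, every rule $\tau$ satisfies
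\begin{equation}\label{eq-utility}
\E[W(\tau)]\leq U_\lambda\leq \E[V(\pi_\lambda)].
\end{equation}

The {\em history} of $\tau$ is the list $H=(V_1,\ldots,V_\tau)$ of values that it sees. On the event $\tau=t$, conditioning on $H$ is the same as conditioning on $V_1,\ldots,V_t$. By independence, the unseen values $V_{t+1},\ldots,V_n$ then keep their original joint distribution.

\section{Bounding the Cost of Loss Aversion}\label{sec-bound}

We first recall why the factors $\lambda+2$ and $\lambda+1$ cannot be improved. The instance is Example~3.1 of \cite{kko}, rescaled and perturbed so that the agent's preference is strict.

\begin{example}\label{exm}
For $0<\eps<1$, let $V_1=1$, and let $V_2$ equal $(1-\eps)(\lambda+1)/\eps$ with probability $\eps$ and $0$ otherwise.
\end{example}

\begin{claim}
In Example~\ref{exm} we have $\E[V(\pi_\lambda)]=1$, while $\E[V^*]\geq(1-\eps)(\lambda+2)$ and $\E[V(\pi_0)]\geq(1-\eps)(\lambda+1)$.
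\end{claim}
\begin{proof}
Waiting has expected utility at most $\E[V_2]-(1-\eps)\lambda=1-\eps$, so the biased agent takes the first candidate. A rational agent can obtain $\E[V_2]=(1-\eps)(\lambda+1)$. The prophet can obtain $1-\eps$ more by taking $V_1$ whenever $V_2=0$.
\end{proof}

We now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.4]{kko}}]\label{thm-prophet}
$\E[V(\pi_\lambda)]\geq U_\lambda\geq\dfrac{\E[V^*]}{\lambda+2}$.
\end{theorem}
\begin{proof}
Let $\theta=\E[V^*]/(\lambda+2)$ and $X=(V^*-\theta)^+$, so that $\E[X]\geq\E[V^*]-\theta=(\lambda+1)\theta$. Let $\tau$ select the first candidate whose value exceeds $\theta$, or the last candidate if there is none. Write $W$ for its utility and $H$ for its history. We claim that
\begin{equation}\label{eq-key}
\E[X\mid H]\;\leq\;(W-\theta)+\E[X].
\end{equation}
\begin{itemize}
\item If $V_\tau>\theta$, then $V_\tau$ is the best value seen so far. Hence $W=V_\tau$ and
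\[
X\leq (W-\theta)+\max_{t>\tau}\,(V_t-\theta)^+ .
\]
Given $H$, the unseen values keep their original distribution, so the last term has conditional expectation at most $\E[\max_{1\leq t\leq n}(V_t-\theta)^+]=\E[X]$.
\item If $V_\tau\leq\theta$, then all $n$ values lie in $[0,\theta]$. Hence $X=0$ and $W-\theta\geq-(\lambda+1)\theta\geq-\E[X]$.
\end{itemize}
Taking expectations in \eqref{eq-key} and cancelling $\E[X]$ gives $\E[W]\geq\theta$. By \eqref{eq-utility}, this is the theorem.
\end{proof}

The comparison with a rational agent is derived in \cite{kko} from Theorem~\ref{thm-prophet}.\footnote{That derivation can be condensed as follows. Since $W(\pi_0)\geq V(\pi_0)-\lambda(V^*-V(\pi_0))$, Theorem~\ref{thm-prophet} gives $(\lambda+1)\E[V(\pi_0)]\leq U_\lambda+\lambda\E[V^*]\leq(\lambda+1)^2U_\lambda$.} It also has a direct proof through Inequality~\eqref{eq-key}, which provides an explicit rule: imitate the rational agent, but never pass up a value above the threshold.

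\begin{theorem}[{\cite[Theorem 3.6]{kko}}]\label{thm-rational}
$\E[V(\pi_\lambda)]\geq U_\lambda\geq\dfrac{\E[V(\pi_0)]}{\lambda+1}$.
\end{theorem}
\begin{proof}
This time let $X=V(\pi_0)$ and $\theta=\E[X]/(\lambda+1)$. Let $\tau$ stop as soon as $\pi_0$ stops or a value exceeds $\theta$, and write $W$ and $H$ for its utility and history. Every value that $\tau$ rejects is at most $\theta$. As before, it suffices to check \eqref{eq-key}.
\begin{itemize}
\item If $\tau<\pi_0$, then $W=V_\tau>\theta$. Given $H$, the rest of $\pi_0$ is a stopping rule for the unseen candidates, which keep their original distribution. A rational agent could have chosen at the outset to skip to these candidates and use that rule. As $\pi_0$ is optimal, $\E[X\mid H]\leq\E[X]$.
\item If $\tau=\pi_0$, then $\E[X\mid H]=V_\tau\leq W+\lambda\theta=(W-\theta)+\E[X]$. \qedhere
\end{itemize}
\end{proof}

\section{Nonlinear Losses}\label{sec-nonlinear}

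The two proofs use only that the agent pays nothing when it selects the best value so far, and at most $\lambda\theta$ when it has rejected nothing above $\theta$. Suppose, then, that a shortfall of $x$ costs $\ell(x)$ in place of $\lambda x$, where $\ell$ is continuous and non-decreasing with $\ell(0)=0$. Let $U$ be the supremum of the agent's expected utility over all stopping rules.

\begin{proposition}
$\E[V^*]\leq 2U+\ell(U)$ and $\E[V(\pi_0)]\leq U+\ell(U)$. Both bounds are tight for every such $\ell$ and every positive value of $U$.
\end{proposition}
\begin{proof}
For the first bound, choose $\theta\geq0$ with $2\theta+\ell(\theta)=\E[V^*]$. For the second, choose $\theta\geq0$ with $\theta+\ell(\theta)=\E[V(\pi_0)]$. Both exist by continuity. The proofs of Theorems~\ref{thm-prophet} and~\ref{thm-rational}, respectively, now apply with $\ell(\theta)$ in place of $\lambda\theta$ and $\theta+\ell(\theta)$ in place of $(\lambda+1)\theta$. They give $U\geq\theta$, and the bounds follow because $\ell$ is non-decreasing.

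For tightness, let $V_1=u>0$, and let $V_2$ equal $(1-\eps)(u+\ell(u))/\eps$ with probability $\eps$ and $0$ otherwise. Waiting has expected utility at most $(1-\eps)u$, so $U=u$. On the other hand, $\E[V^*]\geq(1-\eps)(2u+\ell(u))$ and $\E[V(\pi_0)]\geq(1-\eps)(u+\ell(u))$, and $\eps$ can be arbitrarily small.
\end{proof}

\begin{thebibliography}{10}

\bibitem{cgw}
L.~Cai, J.~Gardner, and S.~M. Weinberg.
Optimal stopping with multi-dimensional comparative loss aversion.
arXiv:2309.14555, 2023.

\bibitem{correa}
J.~Correa, M.~Fichtl, R.~Jlibene, R.~Laraki, V.~Livanos, K.~Schewior, and V.~Verdugo.
Threshold dynamics and correlated prophet inequalities.
arXiv:2607.09887, 2026.

\bibitem{kt}
D.~Kahneman and A.~Tversky.
Prospect theory: An analysis of decision under risk.
{\em Econometrica}, 47(2):263--291, 1979.

\bibitem{kko}
J.~Kleinberg, R.~Kleinberg, and S.~Oren.
Optimal stopping with behaviorally biased agents: The role of loss aversion and changing reference points.
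{\em Games and Economic Behavior}, 133:282--299, 2022.
Statement numbers refer to arXiv:2106.00604.

\bibitem{kw}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In {\em Proceedings of the 44th ACM Symposium on Theory of Computing}, pages 123--136, 2012.

\bibitem{ks}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In {\em Probability on Banach Spaces}, pages 197--266. Dekker, 1978.

\bibitem{sc}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
{\em Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{sw}
D.~Schunk and J.~Winter.
The relationship between risk attitudes and heuristics in search tasks: A laboratory experiment.
{\em Journal of Economic Behavior \& Organization}, 71(2):347--360, 2009.

\bibitem{wittmann}
R.~Wittmann.
Prophet inequalities for dependent random variables.
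{\em Stochastics and Stochastics Reports}, 52:283--293, 1995.

\bibitem{zhang}
J.~Zhang.
Threshold rules for the classical prophet inequality.
arXiv:2605.19871, 2026.

\end{thebibliography}
\end{document}
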